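\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1:} {\it #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:} }
\newcommand{\fine}{\par\rightline{$\Box$}\medskip}

\begin{document}

\begin{center}
{\bf\LARGE Undecidability of the Braid Equivalence\\[2mm] of Integer Stokes Matrices}

\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the classification of integer Stokes matrices, or Gram matrices of exceptional bases, modulo the action of the braid group. We prove that it has no algorithmic solution: in every size $N\geq 263$ there is an orbit which is not a recursive set. The problem remains undecidable for the exceptional bases of one fixed lattice, whose Serre operator has all its eigenvalues equal to $-1$. We also obtain a finitely generated integral reflection group with undecidable membership problem.
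\end{abstract}

\section{Introduction}

In this paper we show that no algorithm can tell whether two integer Stokes matrices are related by the braid group.

By a {\it Stokes matrix} we mean an upper triangular $N\times N$ matrix $S=(s_{ij})$ with integer entries and $s_{ii}=1$. Such matrices occur as monodromy data of semisimple Frobenius manifolds \cite{Dub}, as matrices of soliton numbers of massive supersymmetric theories \cite{CV}, and as Seifert matrices of distinguished bases of vanishing cycles \cite{Br}. A full exceptional collection $E_1,\dots,E_N$ in a triangulated category also gives one, with $s_{ij}=\sum_k(-1)^k\dim{\rm Ext}^k(E_i,E_j)$ \cite{BP}.

In each case $S$ depends on choices. The generator $\sigma_i$ of the braid group acts by
\begin{equation}
S\mapsto A_i\,S\,A_i^T ,\qquad
A_i=I_{i-1}\oplus\begin{pmatrix}0&1\\ 1&-s_{i,i+1}\end{pmatrix}\oplus I_{N-i-1},
\label{braid}
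\end{equation}
and one may also conjugate $S$ by a diagonal matrix with entries $\pm1$. We call two matrices {\it equivalent} if they lie in the same orbit of the group generated by these operations. In the language of lattices, a basis of $\Z^N$ is {\it exceptional} for a bilinear form $\chi$ if its Gram matrix is a Stokes matrix. Two exceptional bases have equivalent Gram matrices exactly when they are related by mutations, changes of sign and an isometry of $\chi$.

The problem of classifying the orbits was posed by Cecotti and Vafa \cite{CV}, for matrices such that the eigenvalues of $S^{-1}S^T$ are roots of unity. For exceptional bases of a given lattice it goes back to Bondal and Polishchuk \cite{BP} and Gorodentsev \cite{Gor}. For $N=3$ it is solved by Markov's descent, which lowers the entries until a normal form is reached; a complete account is in \cite{HL}. For $N=4$, Nogin \cite{Nog} treated the lattice of ${\bf P}^3$, and de Thanhoffer de Volcsey and Van den Bergh \cite{TV} the lattices of surface type. Fan and Whang \cite{FW} proved that there are finitely many orbits of size 4 if $S^{-1}S^T$ has a given characteristic polynomial without multiple roots.

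In larger size, particular matrices have been reduced to a normal form by explicit braids, for example those of the quantum cohomology of projective spaces \cite{Guz}. There are also examples where the action is not transitive, on exceptional collections \cite{CHS}, \cite{Nor} and on exceptional bases \cite{El}. These examples leave room for a classification by finer invariants, or by a more elaborate descent. As far as we know, it was not known whether equivalence is decidable.

\medskip
Our main result (Theorems 2 and $2'$) is that it is not. For every $N\geq263$ there is a Stokes matrix of size $N$ whose orbit is not recursive. For $N=524$ this holds even among Gram matrices of exceptional bases of one lattice, with positive entries and with $(S^{-1}S^T+I)^2=0$. It follows that there is no descent with a computable bound on the intermediate entries, and that no computable family of invariants separates the orbits (Corollaries 1 and 2).

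We have not tried to find the least possible $N$. Our results say nothing about the lattices $K_0({\bf P}^n)$. Of the conditions in \cite{CV} we impose only the arithmetic one, and not the regularity of the solution of the $tt^*$ equations.

\medskip
The proof goes through the monodromy group of $S$, the reflection group with Gram matrix $S+S^T$. We construct such a group for which membership is undecidable (Theorem 1). The closest earlier result known to us is that of Liberman and Teicher \cite{LT}, who proved that Hurwitz equivalence is undecidable for sequences of arbitrary elements of a product of two free groups, or of a braid group. As in their work, undecidability comes from Mihailova's subgroup of a direct product \cite{Mih}. In our problem, however, every term of the sequence must be a reflection, and Mihailova's subgroup is not generated by reflections. We shall write each of its generators as a product of four reflections in a larger lattice, by means of an identity used by Fuchs, Meiri and Sarnak \cite{FMS}. The main point is to place these reflections so that the group they generate meets the direct product in Mihailova's subgroup and nothing more.

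\section{The Stokes Matrix of a Sequence of Roots}

A {\it lattice} $L$ will be a free abelian group of finite rank with a nondegenerate, symmetric, integer valued form $(\ ,\ )$. If $(v,v)=\pm2$, the reflection
$$ r_v(x)=x-2\,\frac{(x,v)}{(v,v)}\,v $$
is an isometry of $L$. We reserve the word {\it root} for the vectors of square $+2$.

To a sequence of roots $(v_1,\dots,v_N)$ we attach the Stokes matrix with entries $s_{ij}=(v_i,v_j)$ for $i<j$. Then $S+S^T$ is the Gram matrix of the sequence. Since a Stokes matrix is determined by $S+S^T$, the operation (\ref{braid}) and the changes of sign correspond to the {\it moves}
\begin{equation}
(\dots,v_i,v_{i+1},\dots)\mapsto(\dots,v_{i+1},\,r_{v_{i+1}}v_i,\dots),
\qquad\qquad v_i\mapsto -v_i .
\label{moves}
\end{equation}
Every Stokes matrix comes from a sequence of roots. It is enough to take the images of the standard basis in $L(S)=\Z^N/\ker(S+S^T)$.

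\head{Definition} The {\it monodromy group} $W(S)$ is the group of isometries of $L(S)$ generated by the reflections in these $N$ roots (compare \cite{Dub} and \cite[Section 8]{Guz}).

\stat{Lemma 1}{If $S$ is attached to roots $v_1,\dots,v_N$ which span a lattice $L$, then $W(S)\cong\langle r_{v_1},\dots,r_{v_N}\rangle\subset O(L)$. Equivalent matrices have isomorphic monodromy groups.}

\head{Proof} The form on $L$ is nondegenerate, so the kernel of the surjection $\Z^N\to L$ is $\ker(S+S^T)$. The moves (\ref{moves}) change neither the span of the sequence nor the group generated by its reflections.
\fine

The next lemma is a classical device in the theory of Hurwitz moves.

\stat{Lemma 2}{Let $v_1,\dots,v_k,v$ be roots and let $w\in\langle r_{v_1},\dots,r_{v_k}\rangle$. The Stokes matrices of $(v_1,\dots,v_k,v,v)$ and $(v_1,\dots,v_k,wv,wv)$ are equivalent.}

\head{Proof} For any root $x$ we have the chains of moves
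$$ (x,v,v)\mapsto(v,r_vx,v)\mapsto(v,v,x),\qquad\quad
(v,v,x)\mapsto(v,x,r_xv)\mapsto(x,r_xv,r_xv). $$
By the first chain, a pair of equal roots can be carried to any place without changing any term. We carry $(v,v)$ just to the left of $v_i$, apply the second chain, and carry the new pair back to the end. This proves the lemma for $w=r_{v_i}$. The general case follows by repetition.
\fine

We call $(w_1,w_1,w_2,w_2,\dots,w_k,w_k)$ the {\it double} of the sequence $(w_1,\dots,w_k)$.

\stat{Lemma 3}{Let $S$ be the Stokes matrix of the double of a sequence of $k$ roots which span $L$. Then $(S^{-1}S^T+I)^2=0$. The class of $S$ under $S\mapsto BSB^T$, $B\in GL(2k,\Z)$, depends only on $L$ and $k$.}

\head{Proof} Let $a_1,b_1,\dots,a_k,b_k$ be the standard basis of $\Z^{2k}$, equipped with the bilinear form of matrix $S$. Let $A$ be the Stokes matrix of $(w_1,\dots,w_k)$, and put $d_i=b_i-a_i$. In the basis $a_1,\dots,a_k,d_1,\dots,d_k$ the form has matrix
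$$ \tilde S=\begin{pmatrix}A&I\\ -I&0\end{pmatrix},\qquad\hbox{and}\qquad
\tilde S^{-1}\tilde S^T=\begin{pmatrix}-I&0\\ A+A^T&-I\end{pmatrix}. $$
This gives the first assertion.

The change of basis $a\mapsto Pa$, $d\mapsto (P^T)^{-1}d$ replaces $A$ by $PAP^T$. The change $a\mapsto a+Xd$ replaces $A$ by $A+X^T-X$, and every skew-symmetric integer matrix has the form $X^T-X$. The other three blocks are unchanged. So the class of $S$ depends only on the class of the symmetric form $A+A^T$. As $\Z^k\to L$ is onto, this form is the sum of $L$ and a zero form.
\fine

\section{A Group Generated by Pairs of Reflections}

Let $Q$ be the lattice with basis $\alpha_1,\dots,\alpha_5$ and products $(\alpha_i,\alpha_i)=-2$, $(\alpha_i,\alpha_j)=2$ for $i\neq j$. In coordinates,
\begin{equation}
(x,y)=2\Big(\sum x_i\Big)\Big(\sum y_i\Big)-4\sum x_iy_i .
\label{Q}
\end{equation}
Its signature is $(1,4)$, the first number counting the positive squares. The vector $a=\alpha_1+\dots+\alpha_5$ satisfies $(a,a)=30$ and $(a,\alpha_i)=6$. Put
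$$ s_i=r_{\alpha_i},\qquad F=\langle s_1,\dots,s_5\rangle,\qquad
{\cal C}=\{x\in Q\otimes\R \ |\ (x,x)>0,\ (x,a)>0\}. $$
The reflection $s_i$ fixes the vector $a+3\alpha_i\in{\cal C}$, of square 48. Hence $F$ preserves the cone ${\cal C}$.

Up to a factor $-2$ in the form, this is the geometric representation of the Coxeter group whose only relations are $s_i^2=1$. We use Tits' theorem \cite[Ch.~V, \S4]{Bou}. It says that the representation is faithful, and that the stabilizer of a vector $x$ with all $(x,\alpha_i)\geq0$ is generated by the $s_i$ which fix $x$. Thus $F$ is the free product of five groups of order 2, and
\begin{equation}
{\rm Stab}_F(a)=\{1\},\qquad {\rm Stab}_F(a+3\alpha_i)=\{1,s_i\}.
\label{stab}
\end{equation}

Borisov \cite{Bor} constructed a finitely presented group with 12 defining relations and unsolvable word problem. By \cite{HNN}, every countable group embeds in a group with two generators and the same number of defining relations. So we can fix a group
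$$ G=\langle y_1,y_2\ |\ R_1,\dots,R_{12}\rangle $$
with unsolvable word problem. We regard words in $y_1,y_2$ as elements of $F$, through $y_1=s_1s_2$ and $y_2=s_3s_4$. Let $K$ be the normal closure in $F$ of the 60 commutators $[R_k,s_i]=R_ks_iR_k^{-1}s_i$.

\stat{Lemma 4}{A word $w$ in $y_1,y_2$ is trivial in $G$ if and only if $[w,s_5]\in K$.}

\head{Proof} If $w=1$ in $G$, then $w$ is a product of conjugates of the $R_k^{\pm1}$. These are central modulo $K$, so $[w,s_5]\in K$.

Conversely, the quotient of $F$ by the normal closure of the $R_k$ is a free product $G_1*\langle s_5\rangle$, where $G_1=\langle s_1,\dots,s_4\ |\ s_i^2,\ R_k\rangle$. The subgroup $K$ has trivial image in this quotient. Comparing presentations, we see that $G_1$ is obtained by amalgamating $G$ with two dihedral groups, whose rotation subgroups are identified with $\langle y_1\rangle$ and $\langle y_2\rangle$. So $G$ embeds in $G_1$. In the free product no nontrivial element of $G_1$ commutes with $s_5$.
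\fine

The group $\Omega=F\times F$ acts on the orthogonal sum $Q\oplus Q$. Following Mihailova \cite{Mih}, we consider the subgroup
$$ H=\{(x,y)\in\Omega\ |\ xy^{-1}\in K\}. $$
Let $m=65$. We number by $j=1,\dots,m$ the pairs $(R,i)$ with $R\in\{1,R_1,\dots,R_{12}\}$ and $1\leq i\leq5$. For each of them we define three vectors of $Q\oplus Q$:
$$ \gamma_j=R\alpha_i\oplus0,\qquad \gamma_j'=0\oplus\alpha_i,\qquad x_j=R(a+3\alpha_i)\oplus(a+3\alpha_i). $$
They are mutually orthogonal, with squares $-2$, $-2$ and $96$. We put
$$ D_j=\langle r_{\gamma_j},r_{\gamma_j'}\rangle\cong\Z/2\times\Z/2,\qquad J_j=r_{\gamma_j}r_{\gamma_j'}=(Rs_iR^{-1},s_i). $$
We also put $x_0=a\oplus a$, of square 60, and $D_0=\{1\}$. For $0\leq j\leq m$ the vector $x_j$ lies in ${\cal C}\times{\cal C}$, and by (\ref{stab}) its stabilizer in $\Omega$ is $D_j$.

\stat{Lemma 5}{The group $H$ is generated by $J_1,\dots,J_m$, and $H\cap D_j=\{1,J_j\}$ for $j\geq1$. No algorithm decides whether a given element of $\Omega$ belongs to $H$.}

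\head{Proof} Clearly $J_j\in H$. The $J_j$ with $R=1$ generate the diagonal of $F\times F$. Together with the others they give the elements $([R_k,s_i],1)$ and their conjugates, hence $K\times\{1\}$, hence all of $H$.

The elements of $K$ have determinant 1 on $Q$, so $r_{\gamma_j}$ and $r_{\gamma_j'}$ are not in $H$. Finally, by Lemma 4, $([w,s_5],1)\in H$ if and only if $w=1$ in $G$.
\fine

\section{Factorization of a Pair of Reflections}

The generators $J_j$ are not reflections. In order to factorize them we introduce the lattice $\Lambda$ with basis $\gamma,\gamma',\beta$ and Gram matrix
$$ \begin{pmatrix}-2&0&3\\ 0&-2&3\\ 3&3&-2\end{pmatrix}. $$
The vector $u=2\beta+3\gamma+3\gamma'$ is orthogonal to $\gamma$ and $\gamma'$, and $(u,\beta)=14$, $(u,u)=28$. So $\Lambda$ has signature $(1,2)$. The four vectors
\begin{equation}
v_1=\beta+2\gamma,\qquad v_2=\beta+\gamma,\qquad v_3=\beta+\gamma',\qquad v_4=\beta+2\gamma'
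\label{four}
\end{equation}
are roots, and they span $\Lambda$. We put
$$ D=\langle r_\gamma,r_{\gamma'}\rangle,\qquad \Phi^+=\langle r_{v_1},r_{v_2},r_{v_3},r_{v_4}\rangle,\qquad \Phi=\langle D,\Phi^+\rangle. $$

\stat{Lemma 6}{\par
{\rm a)} $r_{v_1}r_{v_2}r_{v_3}r_{v_4}=r_\gamma r_{\gamma'}$.\par
{\rm b)} $\Phi^+\cap D=\{1,r_\gamma r_{\gamma'}\}$.\par
{\rm c)} The stabilizer of $u$ in $\Phi$ is $D$.}

\head{Proof} a) Since $(v_2,\gamma)=1$, we have $r_\gamma v_2=v_1$ and $r_{v_2}\gamma=-\beta$. Therefore
$$ r_{v_1}r_{v_2}=r_\gamma\,(r_{v_2}r_\gamma r_{v_2})=r_\gamma r_\beta . $$
This is the rank two identity used in \cite{FMS}. In the same way $r_{v_3}r_{v_4}=r_\beta r_{\gamma'}$, and we multiply the two equalities.

b) For an isometry $\varphi$ of $\Lambda$, let $\nu(\varphi)=\det\varphi$ if $\varphi$ preserves each of the two components of $\{(x,x)>0\}$, and $\nu(\varphi)=-\det\varphi$ otherwise. This is a character. It equals $1$ on the $r_{v_i}$ and $-1$ on $r_\gamma$ and $r_{\gamma'}$. Together with a) this proves b).

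c) The group $D$ fixes $u$. An isometry which fixes $u$ preserves $u^\perp=\Z\gamma+\Z\gamma'$, and acts on $\gamma,\gamma'$ by a signed permutation. So it belongs to $D\cup D\tau$, where $\tau$ is the reflection in $\gamma-\gamma'$. It remains to show that $\tau\notin\Phi$. Reflections in vectors of square $\pm2$ act trivially on $\Lambda^*/\Lambda$, where $\Lambda^*$ is the dual lattice, and hence so does $\Phi$. But if $x\in\Lambda^*$ is defined by $(x,\gamma)=1$ and $(x,\gamma')=(x,\beta)=0$, then $\tau x-x=\frac12(\gamma-\gamma')\notin\Lambda$.
\fine

\section{Construction of the Lattice}

We now attach a copy of $\Lambda$ to $Q\oplus Q$ along each pair $\gamma_j,\gamma_j'$, and we add one more root. The construction depends on an even integer $M\geq2$. Let
$$ V_0=(Q\oplus Q)\otimes\R,\qquad V=V_0\oplus\R\eta_0\oplus\dots\oplus\R\eta_m . $$
We extend the form to $V$ by requiring that this sum be orthogonal and that
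$$ (\eta_j,\eta_j)=\frac{n_j}{M^2}-(x_j,x_j),\qquad\quad n_0=2,\quad n_1=\dots=n_m=28 . $$
These squares are negative, so $V$ has signature $(2,74)$. Put
$$ e_j=x_j+\eta_j,\qquad u_j=Me_j\quad(0\leq j\leq m),\qquad\quad
\beta_j=\tfrac12\,(u_j-3\gamma_j-3\gamma_j')\quad(1\leq j\leq m). $$
Then $(u_j,u_j)=n_j$. Let $L$ be the subgroup of $V$ generated by $Q\oplus Q$ and $u_0,\beta_1,\dots,\beta_m$.

\stat{Lemma 7}{$L$ is a lattice. For $j\geq1$ the vectors $\gamma_j,\gamma_j',\beta_j$ span a copy of $\Lambda$, in which $u$ corresponds to $u_j$. Let $v_{j1},\dots,v_{j4}$ be the roots (\ref{four}) of this copy. Then the roots $v_{jk}$ and $u_0$ span $L$.}

\head{Proof} The vector $u_j$ has square 28 and is orthogonal to $\gamma_j$ and $\gamma_j'$. This gives the second assertion.

The ten basis vectors of $Q\oplus Q$, together with $u_0$ and the $\beta_j$, are a basis of $V$. We must check that their products are integers. The squares are $\pm2$. The product of two different basis vectors is the product of their components in $V_0$. These components are
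$$ Mx_0\quad\hbox{for } u_0,\qquad\quad \tfrac M2\,x_j-\tfrac32\,(\gamma_j+\gamma_j')\quad\hbox{for }\beta_j . $$
Since $M$ is even and all products in $Q\oplus Q$ are even, it is enough to show that $(\gamma_j+\gamma_j',\gamma_k+\gamma_k')$ is divisible by 4. The group $F$ acts trivially on $Q/2Q$, so each $R\alpha_i$ has odd sum of coordinates. By (\ref{Q}), both $(\gamma_j,\gamma_k)$ and $(\gamma_j',\gamma_k')$ are congruent to 2 modulo 4, as required.

Finally, the span of the $v_{jk}$ contains all the $\gamma_j,\gamma_j',\beta_j$. The $\gamma_j,\gamma_j'$ with $R=1$ are a basis of $Q\oplus Q$.
\fine

The group $\Omega$ is generated by reflections in vectors of $L$ of square $-2$. So it acts on $L$, fixing every $\eta_j$. For $j\geq1$ let $\Phi_j^+\subset\Phi_j\subset O(L)$ be the copies of $\Phi^+\subset\Phi$. They act trivially on the orthogonal complement of $\gamma_j,\gamma_j',\beta_j$. We also put
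$$ \rho=r_{u_0},\qquad \Phi_0=\{1,\rho\}. $$
Thus $D_j\subset\Omega\cap\Phi_j$ for every $j$. Consider a product
\begin{equation}
h_0\,\varphi_1\,h_1\,\varphi_2\cdots\varphi_l\,h_l,\qquad h_i\in\Omega,\quad\varphi_i\in\Phi_{j_i}.
\label{word}
\end{equation}
We call it {\it reduced} if $\varphi_i\notin D_{j_i}$ for every $i$, and $h_i\notin D_{j_i}$ whenever $0<i<l$ and $j_i=j_{i+1}$.

\stat{Lemma 8}{If $M$ is large enough, no reduced product with $l\geq1$ belongs to $\Omega$.}

The proof is in Appendix 1. From now on $M$ is fixed, large enough for Lemma 8 and for the condition in Appendix 2.

\section{The Monodromy Group}

We define two subgroups of $O(L)$:
$$ W_+=\langle\Phi_1^+,\dots,\Phi_m^+\rangle\ \subset\ \Gamma=\langle\Omega,\Phi_1,\dots,\Phi_m\rangle. $$
The first is generated by the reflections in the $4m=260$ roots $v_{jk}$.

\stat{Lemma 9}{$W_+\cap\Omega=H$. The group generated by $\Gamma$ and $\rho$ is the free product $\Gamma*\langle\rho\rangle$.}

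\head{Proof} A product (\ref{word}) which is not reduced can be rewritten with a smaller $l$. If $\varphi_i\in D_{j_i}$, we merge $h_{i-1}\varphi_ih_i$ into one element of $\Omega$. If $j_i=j_{i+1}$ and $h_i\in D_{j_i}$, we merge $\varphi_ih_i\varphi_{i+1}$ into one element of $\Phi_{j_i}$.

By Lemmas 5 and 6 we have $H\subset W_+$ and $\Phi_j^+\cap D_j=H\cap D_j$. Write an element of $W_+$ in the form (\ref{word}), with $h_i\in H$, $\varphi_i\in\Phi_{j_i}^+$ and $l$ as small as possible. The equality $\Phi_j^+\cap D_j=H\cap D_j$ shows that both ways of merging preserve this form. So the product is reduced. If it lies in $\Omega$, then $l=0$ by Lemma 8, and it lies in $H$.

Next, let $\Pi$ be the free product of $\Omega,\Phi_0,\dots,\Phi_m$, modulo the identification of the two copies of each $D_j$. Every element of $\Pi$ is represented by a reduced product. If it has trivial image in $O(L)$, then $l=0$ by Lemma 8, and then $h_0=1$. So $\Pi$ embeds in $O(L)$. Since $D_0$ is trivial, $\Pi$ is the free product of $\Phi_0$ and the subgroup generated by the other factors, whose image is $\Gamma$.
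\fine

For $g\in\Omega$ the vector $gu_0$ is a root, with reflection $g\rho g^{-1}$. We put
$$ W_g=\langle W_+,\ \rho,\ g\rho g^{-1}\rangle . $$

\stat{Theorem 1}{If $g\in H$, then $W_g=W_1\cong W_+*\Z/2$. If $g\notin H$, then $W_g\cong W_+*\Z/2*\Z/2$, and $W_g$ has exactly twice as many homomorphisms to $\Z/2$ as $W_1$. In particular, no algorithm decides whether the reflection in a given root of $L$ belongs to the reflection group $W_1$.}

\head{Proof} The first assertion follows from Lemma 9. Let $g\notin H$, so that $g\notin W_+$. Take a nontrivial element of the abstract free product $W_+*\langle\rho\rangle*\langle\rho'\rangle$, where $\rho'^2=1$. Write it in normal form and substitute $g\rho g^{-1}$ for $\rho'$. If no $\rho$ occurs in the result, it is a nontrivial element of $W_+$. Otherwise, between two consecutive letters $\rho$ we find one of
$$ w\quad(w\neq1),\qquad wg,\qquad g^{-1}w,\qquad g^{-1}wg\quad(w\neq1), $$
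with $w\in W_+$. All four are nontrivial elements of $\Gamma$. So the result is nontrivial in $\Gamma*\langle\rho\rangle$, and $W_g\cong W_+*\Z/2*\Z/2$.

The finitely generated group $W_+$ has finitely many homomorphisms to $\Z/2$, and each free factor $\Z/2$ doubles their number. It follows that $g\rho g^{-1}\in W_1$ if and only if $g\in H$. Lemma 5 gives the last assertion.
\fine

\section{The Equivalence Problem}

For $g\in\Omega$ let $S_g$ be the Stokes matrix of the sequence of $4m+3=263$ roots
$$ (v_{11},v_{12},v_{13},v_{14},\ \dots,\ v_{m1},v_{m2},v_{m3},v_{m4},\ u_0,\ gu_0,\ gu_0). $$
Let $S_g'$ be the Stokes matrix of the double of $(v_{11},\dots,v_{m4},u_0,gu_0)$. It has size 524. The lattice and the roots $v_{jk},u_0$ are fixed, so both matrices are computable functions of $g$. Their entries are listed in Appendix 2.

\stat{Theorem 2}{The matrix $S_g$ is equivalent to $S_1$ if and only if $g\in H$. For every $N\geq263$ there is a Stokes matrix of size $N$ such that no algorithm decides whether a given Stokes matrix is equivalent to it.}

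\head{Proof} If $g\in H$, then $g\in W_+$, and Lemma 2 shows that $S_g$ is equivalent to $S_1$. By Lemmas 1 and 7, the monodromy group of $S_g$ is isomorphic to $W_g$. If $g\notin H$, it is not isomorphic to $W_1$, by Theorem 1. So the two matrices are not equivalent. Lemma 5 now gives the result for $N=263$.

For $N=263+k$ we use the matrices $S_g\oplus I_k$. They are still equivalent to $S_1\oplus I_k$ when $g\in H$. Their monodromy groups are $W_g\times(\Z/2)^k$, so the number of homomorphisms to $\Z/2$ again detects the case $g\notin H$.
\fine

\stat{Theorem $2'$}{The matrices $S_g'$ have the following properties.\par
{\rm a)} They are Gram matrices of exceptional bases for one bilinear form $\chi$ on $\Z^{524}$.\par
{\rm b)} Each of them satisfies $(S^{-1}S^T+I)^2=0$, and has positive entries above the diagonal.\par
{\rm c)} $S_g'$ is equivalent to $S_1'$ if and only if $g\in H$.\par\noindent
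Hence no algorithm decides whether an exceptional basis for $\chi$ can be obtained from the standard basis by mutations, changes of sign and an isometry.}

\head{Proof} Let $\chi$ be the form with matrix $S_1'$. Lemmas 3 and 7 give a) and the equation in b). Positivity is checked in Appendix 2. Part c) follows from Lemma 2 and Theorem 1 exactly as above, since the monodromy group of $S_g'$ is again $W_g$.

By a), a search through $GL(524,\Z)$ finds, for each $g$, a basis with Gram matrix $S_g'$. So an algorithm as in the last assertion would decide membership in $H$.
\fine

\head{Remark} Each $S_g'$ is the Gram matrix of a full strong exceptional collection. Indeed, a Stokes matrix with nonnegative entries is the Cartan matrix of the path algebra of an acyclic quiver modulo the paths of length two. The indecomposable projective modules form the collection.

\medskip
In the two corollaries $S_*$ is either $S_1$ or $S_1'$, and all matrices have its size. The {\it height} $|S|$ is the largest absolute value of an entry of $S$. A {\it chain} is a sequence of matrices, each obtained from the preceding one by some $\sigma_i^{\pm1}$ or by a change of sign.

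\stat{Corollary 1}{For every computable function $f:{\bf N}\to{\bf N}$ there is a matrix $S$ equivalent to $S_*$ such that every chain from $S$ to $S_*$ contains a matrix of height greater than $f(|S|)$.}

\head{Proof} Otherwise we could decide the equivalence of $S$ and $S_*$ by a search among the finitely many matrices of height at most $f(|S|)$.
\fine

\stat{Corollary 2}{Let $P_1,P_2,\dots$ be integer valued functions of a Stokes matrix which are constant on the orbits, and suppose that $(n,S)\mapsto P_n(S)$ is computable. Then there is a matrix $S$, not equivalent to $S_*$, with $P_n(S)=P_n(S_*)$ for all $n$. In particular, two inequivalent matrices can be equivalent modulo every positive integer.}

\head{Proof} Suppose not. Given $S$, we enumerate the orbit of $S_*$, and at the same time compare $P_n(S)$ with $P_n(S_*)$ for $n=1,2,\dots$. We either meet $S$ or find a difference, and this decides the equivalence. For the last assertion, let $P_n(S)$ be a code for the finite orbit of $S$ modulo $n$.
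\fine

\vskip 0.8cm
\noindent{\bf APPENDIX 1: Proof of Lemma 8}
\vskip 0.3cm

We use Klein's ping-pong argument. As in the combination theorems of \cite{DGK}, the uniform estimates come from an invariant convex cone.

Fix a Euclidean norm $|\cdot|$ on $V$ for which the $\eta_j$ are orthonormal and orthogonal to $V_0$. The vectors $e_j$ and the action of $\Omega$ do not depend on $M$. The form does, but $|(y,z)|\leq \kappa\,|y|\,|z|$ with $\kappa$ independent of $M$. All the constants below, including those in the symbols $O(\ )$, are independent of $M$ and of the group elements. For $h\in\Omega$ let $\|h\|$ be the operator norm on $V_0$. It is at least 1, because $\det h=\pm1$, so it is also the operator norm on $V$.

\medskip
{\bf a)} {\it An estimate for cones.} Let ${\cal K}$ be a component of $\{(x,x)>0\}$ in a space of signature $(1,n)$, or the product of two such cones in an orthogonal sum. Let $x,y\in{\cal K}$. We claim that there is $c>0$ such that
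\begin{equation}
(x,hy)\geq c\,\|h\|\qquad\hbox{for every linear map $h$ with } h{\cal K}\subset{\cal K}.
\label{cone}
\end{equation}
The function $(x,\cdot)$ is positive on $\overline{\cal K}\setminus\{0\}$, so $(x,z)\geq c_1|z|$ on ${\cal K}$ for some $c_1>0$. Choose $c_2>0$ such that $y\pm z\in{\cal K}$ whenever $|z|\leq c_2$. For such $z$,
$$ 2(x,hy)=(x,hy+hz)+(x,hy-hz)\geq c_1\big(|hy+hz|+|hy-hz|\big)\geq 2c_1|hz| . $$
This gives (\ref{cone}) with $c=c_1c_2$.

We shall also use the reverse Cauchy--Schwarz inequality. If $x,x'$ lie in the same cone in signature $(1,n)$ and have equal squares, then $(x,x')\geq(x,x)$, with equality only for $x'=x$.

\medskip
{\bf b)} {\it The action of $\Omega$.} Call a triple $(j,h,k)$, with $h\in\Omega$, {\it admissible} if $j\neq k$ or $h\notin D_j$. We claim that there is $\delta>0$ such that
\begin{equation}
(e_j,he_k)\geq\delta\,\|h\|\qquad\hbox{for every admissible triple.}
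\label{trans}
\end{equation}
For $j\neq k$ the left side is $(x_j,hx_k)$, and we apply (\ref{cone}) to ${\cal C}\times{\cal C}$. For $j=k$ the left side is larger than
$$ t=(x_j,hx_j)-(x_j,x_j). $$
Here $hx_j\neq x_j$, since $h\notin D_j$. The reverse Cauchy--Schwarz inequality in the two copies of $Q$ shows that the integer $t$ is positive. As $(x_j,x_j)\leq96$, we get $(x_j,hx_j)\leq 97\,t$, and (\ref{cone}) applies again.

Choose $0<\varepsilon<1$ and $\theta>0$ such that, for all $j$,
$$ \kappa\,|e_j|\,\varepsilon\leq\frac\delta2,\qquad \theta\,(|e_j|+1)\leq\frac\delta2,\qquad \theta\,|x_j|\leq(x_j,x_j). $$
Define
$$ X_j=\{\lambda(e_j+z)\ |\ \lambda\neq0,\ |z|\leq\varepsilon\},\qquad
Y_j=\{y\neq0\ |\ \ |(e_j,y)|\geq\theta\,|y|\}. $$
Both sets are invariant under multiplication by nonzero scalars. We have $x_j\in Y_j$. Moreover $X_j\cap V_0=\emptyset$, because a vector of $X_j$ has a nonzero component along $\eta_j$.

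Let $(j,h,k)$ be admissible and let $y=e_k+z$ with $|z|\leq\varepsilon$. By (\ref{trans}),
$$ (e_j,hy)\geq\delta\|h\|-\kappa\,|e_j|\,\varepsilon\,\|h\|\geq\frac\delta2\,\|h\|\geq\theta\,|hy| . $$
Therefore
\begin{equation}
hX_k\subset Y_j\qquad\hbox{for every admissible triple.}
\label{ping}
\end{equation}

\medskip
{\bf c)} {\it The action of $\Phi_j$.} Let $U_j\subset V_0$ be the plane spanned by $\gamma_j,\gamma_j'$, and let $U_0=0$. The group $\Phi_j$ preserves $\R u_j\oplus U_j$ and is trivial on its orthogonal complement. For $\varphi\in\Phi_j$, let $\|\varphi\|\geq1$ be the operator norm of its matrix in the basis $u_j,\gamma_j,\gamma_j'$ (in the basis $u_0$, if $j=0$). These matrices do not depend on $M$.

The coefficient of $u_j$ in $\varphi u_j-u_j$ is
$$ b(\varphi)=\frac{(\varphi u_j,u_j)-n_j}{n_j}. $$
We claim that there is $c'>0$ such that
\begin{equation}
|b(\varphi)|\geq c'\,\|\varphi\|\qquad\hbox{for }\varphi\in\Phi_j\setminus D_j .
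\label{coef}
\end{equation}
For $j=0$ we have $b(\rho)=-2$. For $j\geq1$ this is a statement about $\Lambda$, and we apply (\ref{cone}) to the cone which contains $u$. If $\varphi$ preserves this cone, then $(\varphi u,u)-28$ is a positive integer by Lemma 6\,c). Hence it is at least $(\varphi u,u)/29\geq c\|\varphi\|/29$. Otherwise $-\varphi$ preserves the cone, and $(\varphi u,u)\leq -c\|\varphi\|$. This proves (\ref{coef}).

Now let $\varphi\in\Phi_j\setminus D_j$ and $y\in Y_j$. We rescale $y$ so that $(y,u_j)=n_j$. Then $(y,e_j)=n_j/M$, and the definition of $Y_j$ gives $|y|=O(1/M)$. The orthogonal projection of $y$ on $\R u_j\oplus U_j$ is $u_j+p$, where
$$ p=-\tfrac12\,(y,\gamma_j)\,\gamma_j-\tfrac12\,(y,\gamma_j')\,\gamma_j' $$
for $j\geq1$, and $p=0$ for $j=0$. The two coefficients of $p$ are $O(1/M)$. Hence
$$ \varphi y=y+(\varphi-1)u_j+(\varphi-1)p=b\,u_j+p'+y, $$
where
$$ b=b(\varphi)+O(\|\varphi\|/M),\qquad p'\in U_j,\qquad |p'|=O(\|\varphi\|). $$
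For large $M$, (\ref{coef}) gives $|b|\geq c'\|\varphi\|/2$. Since $u_j=Me_j$, we obtain
$$ \varphi y=bM\,(e_j+z),\qquad |z|=\frac{|p'+y|}{|b|\,M}=O(1/M). $$
Therefore, if $M$ is large enough,
\begin{equation}
\varphi Y_j\subset X_j\qquad\hbox{for all $j$ and all }\varphi\in\Phi_j\setminus D_j .
\label{pong}
\end{equation}

\medskip
{\bf d)} {\it Conclusion.} Suppose that a reduced product (\ref{word}) with $l\geq1$ lies in $\Omega$. Then so does $w=\varphi_1h_1\cdots h_{l-1}\varphi_l$. The triples $(j_i,h_i,j_{i+1})$ are admissible. Applying (\ref{pong}) and (\ref{ping}) in turn, we find $wY_{j_l}\subset X_{j_1}$. In particular $wx_{j_l}\in X_{j_1}$. But $\Omega$ preserves $V_0$, which contains $x_{j_l}$ and does not meet $X_{j_1}$. This contradiction proves the lemma.
\fine

\vskip 0.5cm
\noindent{\bf APPENDIX 2: The Entries of $S_g$ and $S_g'$}
\vskip 0.3cm

For each $j\geq1$, the roots $v_{j1},\dots,v_{j4}$ have the Stokes matrix
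$$ \begin{pmatrix}1&3&7&10\\ 0&1&4&7\\ 0&0&1&3\\ 0&0&0&1\end{pmatrix}. $$
Their components in $V_0$ are, in this order,
$$ \tfrac12(Mx_j+\gamma_j-3\gamma_j'),\quad \tfrac12(Mx_j-\gamma_j-3\gamma_j'),\quad
\tfrac12(Mx_j-3\gamma_j-\gamma_j'),\quad \tfrac12(Mx_j-3\gamma_j+\gamma_j'). $$
We take $M$ so large that these $4m$ vectors lie in the open cone ${\cal C}\times{\cal C}$.

The roots $u_0$ and $gu_0$ belong to the index $j=0$. Their components in $V_0$ are $Mx_0$ and $Mgx_0$, which lie in ${\cal C}\times{\cal C}$ for every $g$. By the reverse Cauchy--Schwarz inequality,
$$ (u_0,gu_0)=2+M^2\big((x_0,gx_0)-60\big)\geq2 . $$

The product of two roots belonging to different indices $j$ equals the product of their components in $V_0$. It is positive, because both components lie in ${\cal C}\times{\cal C}$. Finally, a repeated root contributes the entry 2. So all the entries of $S_g$ and $S_g'$ above the diagonal are positive.

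\end{document}
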